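\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{clm}{Claim}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Single-Deletion Multiple-Substitution Correcting Codes
Near the Sphere-Packing Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A binary code of length $n$ that corrects one deletion together with $s$
substitutions needs $(s+1)\log n-o(\log n)$ redundant bits. Song \emph{et al.}
gave systematic polynomial-time codes with leading coefficient $3s+4$, and the
best coefficient known since, explicit or not, is $2s+1$. We prove three upper
bounds for constant $s\ge2$. First, we construct systematic codes with
coefficient $s+9+\sqrt{8s+1}+\varepsilon$ and encoding and decoding complexity
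$O(n^9)$ and $O(n^3)$. The ratio of this coefficient to the lower bound tends to
$1$ as $s$ grows. Second, we construct polynomial-time codes with coefficient
$2s$ for every $s\ge2$. Third, we show, nonconstructively, that the optimal
redundancy for one deletion and two substitutions is $3\log n+o(\log n)$.
\end{abstract}

\section{Introduction}

One deletion can be corrected with $\log n+O(1)$ redundant bits by the
Varshamov--Tenengolts (VT) codes \cite{Lev}, and $s$ substitutions with
$s\log n+O(1)$ bits by BCH codes \cite{MS}. Both amounts are optimal. Much less
is known when the two kinds of error strike the same word, as they do in DNA
storage. Smagloy \emph{et al.} \cite{SWWY} proved that the redundancy $r$ of a
single-deletion $s$-substitution correcting code obeys the sphere-packing bound
\begin{equation}\label{lower}
r\ge(s+1)\log n-o(\log n),
\end{equation}
and achieved $6\log n+8$ for $s=1$. Song, Polyanskii, Cai and He \cite{SPCH}
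combined BCH codes with syndrome compression \cite{SGB}. They obtained systematic
codes with $r\le(3s+4)\log n+o(\log n)$, encodable in time $O(n^{s+3})$ and
decodable in time $O(n^{s+2})$, and later extended the method to several
deletions \cite{SPCH2}.

Further progress came from codes that correct $t=s+1$ arbitrary edits. Explicit
codes with leading coefficient $2t$ were given by Gabrys, Singhvi and Yaakobi
\cite{GSY} and by Bui \emph{et al.} \cite{BWHV}. En Gad reached $2t-1$, first
existentially \cite{EG1} and then by an explicit nonsystematic construction
\cite{EG2}. The best coefficient that we know of for our problem is therefore
$2s+1$, nearly twice that in \eqref{lower}.

In this paper, we improve this coefficient for every $s\ge2$, as follows.
\begin{center}
\begin{tabular}{lccc}
\hline
 & Coefficient of $\log n$ & Polynomial time & Systematic\\
\hline
Song \emph{et al.} \cite{SPCH} & $3s+4$ & yes & yes\\
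En Gad \cite{EG2} & $2s+1$ & yes & no\\
Theorem \ref{thm-sys} & $s+9+\sqrt{8s+1}+\varepsilon$ & yes & yes\\
Theorem \ref{thm-2s} & $2s$ & yes & no\\
Theorem \ref{thm-opt} ($s=2$) & $3$ (optimal) & no & no\\
\hline
\end{tabular}
\end{center}
Theorem \ref{thm-sys} keeps all the features of the construction in \cite{SPCH}.
Its coefficient is below $3s+4$ for $s\ge7$ and below $2s+1$ for $s\ge22$, and it
removes the factor of two as $s\to\infty$. Theorem \ref{thm-opt} shows that
\eqref{lower} is tight for $s=2$. We do not determine whether it is tight for
$s\ge3$.

Two confusable words differ by a shift of an interval and by $2s$ substitutions.
In Theorem \ref{thm-sys}, a slightly stronger BCH code excludes the shifts that
alter only $O(\sqrt s)$ bits. The other shifts are detected by rounding a short
linear image of the word to a nearby center, so that tolerating a substitution
costs only $O(s^{-1/2})\log n$ bits. In Theorem \ref{thm-2s}, we first bound the
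length of the shifted interval. In Theorem \ref{thm-opt}, we cut words into
blocks whose numbering survives a deletion. Both proofs then use integer weights
that behave in different prescribed ways modulo different primes.

Several ingredients are borrowed. The codeword layout is that of \cite{SPCH}, and
Lemma \ref{lem-f} adapts the sign-change argument of \cite{SB,SPCH}. Random
centers come from correlated sampling and low-diameter decompositions
\cite{KT,MPX}. VT sums of pattern indicators appear in \cite{SRB}, and encoding
by removal of bad windows in \cite{EGYM}. Our colorings use Behrend's spheres
\cite{Beh} and digit arguments of Ruzsa \cite{Ruz}. The idea of choosing large
weights so that many linear equations can be avoided at once comes from work on
separating hash families \cite{SG,WZG}. Yekhanin \cite{Yek} combines power sums
with Behrend-type sets in the Hamming metric.

\subsection{Organization}
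Section II collects definitions and elementary facts. Section III derives the
three theorems from four lemmas, whose proofs occupy Section IV. Section V lists
what remains open.

\subsection{Notations}
1) We write $[m,n]=\{m,\ldots,n\}$ and $[n]=[1,n]$. Logarithms have base two.

2) For a word $x$, $x_I$ is its restriction to a set $I$ of positions, $|x|$ is
its length and $\wt(x)$ is its Hamming weight. Hamming distance is $d_H$. A
\emph{run} is a maximal constant substring. An \emph{edit} is one deletion,
insertion or substitution.

3) The integer $s\ge2$ is fixed, implied constants may depend on it, and code
lengths are sufficiently large. Symbols introduced inside a proof are local to it.

\section{Deletion and Substitution Correcting Codes}

Let $\mathscr B_{1,s}(x)$ consist of the words that result from $x\in\{0,1\}^k$
by one deletion and at most $s$ substitutions. Call $x$ and $x'$
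\emph{confusable} if $\mathscr B_{1,s}(x)\cap\mathscr B_{1,s}(x')\ne\emptyset$.
A \emph{single-deletion $s$-substitution correcting code} is a set
$\mathscr C\subseteq\{0,1\}^n$ with no two distinct confusable words. Its
redundancy is $n-\log|\mathscr C|$. An encoder is \emph{systematic} if every
message appears unchanged in fixed positions of its codeword. A function $g$ is a
\emph{sketch for} $X\subseteq\{0,1\}^k$ if it separates every two distinct
confusable words of $X$.

\begin{rem}\label{rem-shift}
A \emph{shift of $x$ from $i$ to $i'$} is a word $\tilde x$ formed by deleting
$x_i$ and then inserting a bit so that it occupies position $i'$. If $x,x'$ are
confusable, then $d_H(\tilde x,x')\le2s$ for some shift $\tilde x$ of $x$. Let
$I$ be the interval with endpoints $i,i'$. The words $x,\tilde x$ agree outside
$I$, and $x_I,\tilde x_I$ are the two substrings of length $|I|$ of one word of
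length $|I|+1$. So the nonzero entries of the integer vector $x-\tilde x$
alternate in sign, and each of $x_I,\tilde x_I$ has at most $d_H(x,\tilde x)+1$
runs.
\end{rem}

\begin{lem}[cf.\ {\cite[Lemma 1]{SPCH}}]\label{lem-split}
If $y\in\mathscr B_{1,s}(x)$ and $l<l'$, then
$y_{[l,l'-1]}\in\mathscr B_{1,s}(x_{[l,l']})$.
\end{lem}
\begin{proof}
Up to substitutions, $y_{[l,l'-1]}$ is $x_{[l,l']}$ without its first symbol, the
deleted symbol, or its last symbol, according as the deletion falls before, in,
or after $[l,l']$.
\end{proof}

For a positive integer $M$, let $f_M(x)$ list the sums $\sum_lx_l(l\bmod M)^j$,
$j\in[0,2s+2]$, modulo $(M+2s+1)M^{2s+2}$. It has $O(\log M)$ bits. Put
$f(x)=f_{|x|}(x)$.

\begin{lem}\label{lem-f}
In Remark \ref{rem-shift}, suppose that $|I|\le M$ and $f_M(x)=f_M(x')$. Then
$\Delta_\rho=\sum_{l\equiv\rho\ (\mathrm{mod}\ M)}(x_l-x'_l)$ is zero for all
$\rho\in[0,M-1]$. In particular, $f$ is a sketch for $\{0,1\}^k$.
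\end{lem}
\begin{proof}
Since $d_H(x,x')\le M+2s$, we have $\sum_\rho\Delta_\rho\rho^j=0$ over the
integers for $j\le2s+2$. By summation by parts, the sequence
$U_\rho=\Delta_0+\cdots+\Delta_\rho$ is orthogonal to all polynomials of degree
at most $2s+1$. Cut $[0,M-1]$ just before the residue of $\min I$ and just before
the residues of the positions where $\tilde x$ and $x'$ differ. By alternation,
on each of the at most $2s+2$ pieces $U$ takes values in a set of two consecutive
integers, so it is nonnegative or nonpositive there. Hence some polynomial $F$ of
degree at most $2s+1$, with no integer root, has $U_\rho F(\rho)\ge0$ for all
$\rho$. Orthogonality gives $U=0$.
\end{proof}

\begin{lem}\label{lem-multi}
Let $m$ be a constant. Multisets over a set of size $Q\ge2$ have a
\emph{fingerprint} of $O(\log Q)$ bits that separates any two distinct multisets
whose symmetric difference has size at most $m$.
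\end{lem}
\begin{proof}
Embed the set in a prime field of size greater than $Q+m$ and take the power sums
of orders $0,\ldots,m-1$. Any $m$ columns of the resulting Vandermonde matrix are
independent.
\end{proof}

\section{Construction of Single-Deletion $s$-Substitution Correcting Codes}

Given a sketch $g$ for $X$ with $O(\log k)$ bits, encode $x\in X$ as
\begin{equation}\label{enc}
\mathcal E(x)=\Big(x,\ g(x),\ \mathrm{Rep}_{2s+2}\big(f(g(x))\big)\Big),
\end{equation}
where $\mathrm{Rep}_{2s+2}$ repeats each bit $2s+2$ times. The last part has
$O(\log\log k)$ bits. By Lemma \ref{lem-split}, the decoder obtains $f(g(x))$ by
majority votes, together with a word of $\mathscr B_{1,s}(g(x))$ and a word of
$\mathscr B_{1,s}(x)$. By Lemma \ref{lem-f}, a search of polylogarithmic size
yields $g(x)$, which then determines $x$. It remains to find short sketches.

\begin{lem}\label{lem-sys}
For every integer $a\ge2$ and every $\varepsilon>0$, there is a sketch $g$ for
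$\{0,1\}^k$ with at most $(s+a+2s/a+9+\varepsilon)\log k$ bits. After a
deterministic setup in time $O(k^4)$, $g(x)$ is computable in time $O(k^9)$, and
$x$ is computable from $g(x)$ and any $y\in\mathscr B_{1,s}(x)$ in time $O(k^3)$.
\end{lem}

\begin{lem}\label{lem-2s}
There are a set $X\subseteq\{0,1\}^k$, an injection $\{0,1\}^{k-1}\to X$, and a
sketch for $X$ with $2s\log k+o(\log k)$ bits. Membership in $X$, the injection,
its inverse and the sketch are computable in deterministic polynomial time.
\end{lem}

A \emph{parsing} of a word writes it as a concatenation of numbered blocks.

\begin{lem}\label{lem-parse}
There is a set $X\subseteq\{0,1\}^n$ of size $2^n/\log^{O(1)}n$, with a fixed
parsing of each member, that has the following property. Suppose that a sequence
of at most six edits leads from $x\in X$ to $x'\in X$. Then the intermediate
words can be parsed so that:
\begin{itemize}
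\item[(P1)] all words of the sequence have the same number of blocks, each of
length $\Theta(\log^4n)$;
\item[(P2)] each edit changes one block or two adjacent blocks;
\item[(P3)] a substitution that changes two blocks changes the length of both.
\end{itemize}
\end{lem}

\begin{lem}\label{lem-three}
For $s=2$, the set $X$ of Lemma \ref{lem-parse} has a sketch with
$3\log n+O(\log^{2/3}n\,\log\log n)$ bits.
\end{lem}

Our main results follow from these lemmas.

\begin{thm}\label{thm-sys}
For fixed $s\ge2$ and $\varepsilon>0$ and every sufficiently large message
length, there is a systematic single-deletion $s$-substitution correcting code
whose length $n$ and redundancy $r$ satisfy
\[
r\le\big(s+9+\sqrt{8s+1}+\varepsilon\big)\log n .
\]
Setup, encoding and decoding are deterministic and take time $O(n^4)$, $O(n^9)$
and $O(n^3)$, respectively.
\end{thm}
\begin{proof}
Use \eqref{enc} and Lemma \ref{lem-sys}, with $a(a-1)\le2s\le a(a+1)$. Then
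$(a+2s/a)^2=8s+(a-2s/a)^2\le8s+1$.
\end{proof}

\begin{thm}\label{thm-2s}
For fixed $s\ge2$ and every sufficiently large message length, there is a
single-deletion $s$-substitution correcting code with redundancy at most
$2s\log n+o(\log n)$ and deterministic polynomial-time encoding and decoding.
\end{thm}
\begin{proof}
Apply the injection of Lemma \ref{lem-2s} and then \eqref{enc}. The decoder tests
the $O(k^{s+1})$ candidates for $x$ for membership in $X$ and against the sketch.
\end{proof}

\begin{thm}\label{thm-opt}
There are single-deletion two-substitution correcting codes of every sufficiently
large length $n$ with redundancy at most $3\log n+O(\log^{2/3}n\,\log\log n)$.
Hence the optimal redundancy of such codes is $3\log n+o(\log n)$.
\end{thm}
\begin{proof}
Take the words of the set $X$ of Lemma \ref{lem-parse} on which the sketch of
Lemma \ref{lem-three} has its most frequent value. The matching lower bound is
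\eqref{lower}.
\end{proof}

\section{Proof of Lemmas}

\subsection{Proof of Lemma \ref{lem-sys}}

Let $1/\delta\ge36$ be an integer, large in terms of $s,a,\varepsilon$. Put
\[
\eta=\sqrt\delta,\qquad\lambda=2^{1/\delta},\qquad W=20a/\delta^3,\qquad
\log N=W^2(2a/\delta+2)/\delta^2 .
\]
Choose a multiple $m$ of $1/\delta$ such that $D=(1+\delta)mN$ satisfies
$100D\le2^m$. Put $r=2s(1+\delta)m$ and $K=\lambda^{2am}$. None of these numbers
depends on $k$. The sketch is built in
$J=\lceil(2+\eta)\log k/\log K\rceil$ \emph{rounds}. With $d=Jm$ we have
\begin{equation}\label{dsize}
(\delta/a)\log k\le d\le\delta\log k .
\end{equation}
The constants in $O(d)$, $O(\delta)$ and $O(\eta)$ below depend only on $s$ and
$a$. Thus $2^{O(d)}=k^{O(\delta)}$, which is negligible against $k^{\eta/3}$.

A shift $\tilde x$ of $x$ is \emph{light} if $d_H(x,\tilde x)<W$ and \emph{heavy}
otherwise. There are at most $2k^2$ shifts. For each $i'$, only a constant number
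of words are light shifts to $i'$, since the deleted symbol lies in one of $2W$
runs and only its run matters.

A position is \emph{active} in $x$ if it is among the first or last $2s+2$
positions of its run. Let $\mathcal T_i(x)$ be the family of $2a$-element sets of
positions $l$ such that $l$ is active or equals $i$, and the substring of $x$
with endpoints $l$ and $i$ has at most $W+4s$ runs. This family has constant
size. Put $\mathcal T(x)=\bigcup_i\mathcal T_i(x)$.

\begin{clm}\label{c-window}
Let $\tilde x$ be a light shift of $x$ from $i$ to $i'$. If
$d_H(\tilde x,x')\le2s$ and $d_H(x,x')\ge2s+2a$, then $x$ and $x'$ differ at
every position of some $T\in\mathcal T_{i'}(x)\cap\mathcal T_i(x')$.
\end{clm}
\begin{proof}
By Remark \ref{rem-shift}, $x_I$ and $x'_I$ have at most $W+4s$ runs. So a
position $l$ with $x_l\ne x'_l$ may be put in $T$ unless (i) $l\notin I$, or (ii)
$l\in I\setminus\{i'\}$ is inactive in $x$, or (iii) $l\in I\setminus\{i\}$ is
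inactive in $x'$. It suffices to map these exceptions injectively into
$F=\{l:\tilde x_l\ne x'_l\}$.

In cases (i) and (ii), $\tilde x_l=x_l$, and we map $l$ to itself. Otherwise the
shift moves $x_l$ to an adjacent position $l^*\in I$. Then
$\tilde x_{l^*}=x_l\ne x'_l=x'_{l^*}$, and we map $l$ to $l^*$. A collision
requires $l^*$ to be an exception of type (ii). In that case, on
$[l^*-2s-1,l^*+2s+1]$ the word $x'$ is constant and $\tilde x$ has the opposite
value, except possibly at $i'$. This contradicts $|F|\le2s$.
\end{proof}

\emph{Linear images.} We construct $H_1,\ldots,H_d:[k]\to\mathbb Z_N$ such that
any two positions collide under at most $A=\delta^2d/W^2$ of these maps. For a
prime $p\in(k,2k]$ and uniform $u\in[p-1]$, two positions collide under
$l\mapsto(ul\bmod p)\bmod N$ with probability at most $2/N$. Choosing the maps
greedily from this family, we let
$\sum_{l<l'}N^{\text{number of collisions of }l,l'}$ grow by a factor of at most
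$3$ per map. It ends below $k^23^d$, which is at most $N^A$ by \eqref{dsize}.
This takes time $O(k^4)$.

Let $q$ be the least power of two with $q\ge k^{3+\eta}$. A \emph{seed}
$(\alpha,\beta)\in\mathbb F_q^2$ defines bits
$\xi_{h,l}=\mathrm{Tr}(\beta\alpha^{(h-1)k+l})$ for $h\in[d]$, $l\in[k]$, as in
\cite{AGHP}. For a uniform seed, a sum $\xi$ of a nonempty set of these bits has
$0\le\E(-1)^\xi\le dk/q$. Indeed, this mean is the probability that $\alpha$ is a
root of a nonzero polynomial of degree at most $dk$.

Give each round $m$ of the maps $H_h$. Define the linear map
$V_j:\mathbb F_2^k\to\mathbb F_2^D$ of round $j$ as follows. For each of its $m$
maps and each $b\in\mathbb Z_N$, it has the \emph{plain} coordinate
$\sum_{H_h(l)=b}x_l$. For the first $\delta m$ of them and each $b$, it also has
the \emph{seeded} coordinate $\sum_{H_h(l)=b}\xi_{h,l}x_l$. A position $l$
\emph{touches} the coordinates with $b=H_h(l)$. Note that
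\begin{equation}\label{lip}
d_H(\tilde x,x')\le2s\quad\Longrightarrow\quad d_H(V_j(\tilde x),V_j(x'))\le r .
\end{equation}
A seed is \emph{good} for $x$ if every heavy shift $\tilde x$ has
$d_H(V_j(x),V_j(\tilde x))\ge2r+8am$ in at least $(1-\delta)J$ rounds.

\begin{clm}\label{c-seed}
For every $x$, at least half of the seeds are good.
\end{clm}
\begin{proof}
Fix a heavy shift and a set of at least $\delta J$ rounds. Looking at $W$
positions of the support of $x\oplus\tilde x$, we see that this support touches
at least $W\delta^2d-W^2A\ge10\log k$ seeded coordinates of those rounds. Their
values $X_1,X_2,\ldots$ on $x\oplus\tilde x$ are sums of disjoint nonempty sets
of the $\xi_{h,l}$. Expanding the product gives
\[
\E\,2^{-\sum X_u}=\E\prod_u\Big(\tfrac34+\tfrac14(-1)^{X_u}\Big)
\le(3/4)^{10\log k}+dk/q\le k^{-2-\eta+O(\delta)} .
\]
If the distance is below $2r+8am$ in all the chosen rounds, then
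$\sum X_u\le(2r+8am)J=O(d)$. By Markov's inequality this has probability at most
$k^{-2-\eta+O(\delta)}$. Sum over $2k^2$ shifts and $2^J$ sets of rounds.
\end{proof}

\emph{Centers.} Let $B(v')$ be the Hamming ball of radius $r$ about
$v'\in\mathbb F_2^D$.

\begin{clm}\label{c-center}
There are $M=100DK^2\lambda^r$ partial maps $Z_1,\ldots,Z_M$ from $\mathbb F_2^D$
to itself with the following properties. For all $v,v'$, the set
$C(v)=\{c:Z_c(v)\text{ is defined}\}$ is nonempty, and for uniform $c\in C(v)$:
\begin{itemize}
\item[(Z1)] $\E\,\lambda^{\wt((v\oplus Z_c(v))_S)}\le8\cdot2^{2am}$ whenever
$|S|\le2am$;
\item[(Z2)] with probability at most $8/K$, $Z_c$ takes a value other than
$Z_c(v)$ on $B(v')$;
\item[(Z3)] if $d_H(v,v')\ge2r+8am$, then with probability at most $16/K$, $Z_c$
is defined somewhere on $B(v')$.
\end{itemize}
\end{clm}
\begin{proof}
Let $\mu(e)=\lambda^{-\wt(e)}(1+1/\lambda)^{-D}$, a product distribution on
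$\mathbb F_2^D$, and let $\phi=1/(K\lambda^r)$. Draw independent uniform reals
$U_z$ between $0$ and $1$. Call $z$ a \emph{center} of $v$ if
$U_z\le\phi\mu(v\oplus z)$. Let $Z(v)$ be the first center of $v$ in a fixed
order, if there is one. It is defined with probability at least
$1-e^{-\phi}\ge\phi/2$.

The variable in (Z1), taken to be zero when $Z(v)$ is undefined, is at most $K$.
Its mean is at most $\phi\sum_e\mu(e)\lambda^{\wt(e_S)}\le\phi2^{2am}$.

A center $z'$ of any point of $B(v')$ satisfies
$U_{z'}\le\phi\lambda^r\mu(v'\oplus z')$. So the probability that $v$ has a
center and some point of $B(v')$ has a different one is at most
$\phi\cdot\phi\lambda^r=\phi/K$. The probability that $v$ shares a center with
some point of $B(v')$ is at most
\[
\phi\sum_z\sqrt{\mu(v\oplus z)\,\lambda^r\mu(v'\oplus z)}
=\phi\lambda^{r/2}\Big(\frac{2\sqrt\lambda}{1+\lambda}\Big)^{d_H(v,v')}
\le\phi\lambda^{r/2-d_H(v,v')/4},
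\]
which is at most $\phi/K$ under the hypothesis of (Z3).

Take $M$ independent copies of $Z$. By Chernoff's bound, the sum of any one of
these three variables over the copies exceeds $2M$ times the stated bound with
probability at most $e^{-M\phi/(3K)}\le e^{-33D}$. Also $|C(v)|<M\phi/4$ has
probability at most $e^{-M\phi/16}\le e^{-33D}$. There are at most $4^{D+1}$ such
events, so some outcome avoids them all. Dividing by $|C(v)|$ gives (Z1)--(Z3).
\end{proof}

These maps have constant size and can be found by exhaustive search.

\emph{The sketch.} Find a good seed for $x$. Given $c_1,\ldots,c_J$, a word $w$
and a set $T$ of $2a$ positions, let $E_j(w,T)$ count the plain coordinates of
round $j$ that are touched by $T$ and on which $V_j(w)$ and $Z_{c_j}(V_j(w))$
differ. Say that $w$ \emph{passes} if all the $Z_{c_j}(V_j(w))$ are defined and
\begin{equation}\label{pass}
\prod_j\lambda^{E_j(w,T)}\le k^{1+\eta/3}\qquad\text{for all }T\in\mathcal T(w).
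\end{equation}
Let $R_j(\tilde x)$ be the indicator that $Z_{c_j}$ takes a value other than
$Z_{c_j}(V_j(x))$ on $B(V_j(\tilde x))$. Let $R'_j(\tilde x)$ be the indicator
that $Z_{c_j}$ is defined somewhere on that ball. Put
$Y_j(\tilde x,T)=R_j(\tilde x)+\lambda^{E_j(x,T)}/K$ and
\[
\Psi=k^{-1-\eta/3}\sum_{T\in\mathcal T(x)}\prod_j\lambda^{E_j(x,T)}
+k^{1+\eta/2}\sum_{(i',\tilde x,T)}\prod_jY_j(\tilde x,T)
+\sum_{\tilde x\text{ heavy}}\prod_jR'_j(\tilde x).
\]
The middle sum runs over positions $i'$, words $\tilde x$ that are light shifts
to $i'$, and $T\in\mathcal T_{i'}(x)$. The first two sums have $O(k)$ terms. For
independent uniform $c_j\in C(V_j(x))$, Claim \ref{c-center} and
$K^J\ge k^{2+\eta}$ give
\[
\E\Psi\le k^{O(\delta)}\big(k^{-\eta/3}+k^{-\eta/2}+k^{-\eta}\big)<1 .
\]
Fix $c_1,\ldots,c_J$ in turn by conditional expectations, so that $\Psi<1$. The
first sum shows that $x$ passes.

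The sketch $g(x)$ consists of the seed, the indices $c_j$, and the syndrome of
$x$ for a shortened extended BCH code of distance at least $2s+2a$. The seed has
$(6+2\eta)\log k+O(1)$ bits, and the syndrome has $(s+a-1)\log k+O(1)$ bits
\cite{MS}. Since $\lambda^r=K^{s(1+\delta)/a}$, the indices take
\[
J\log M\le d+\big(2+s(1+\delta)/a\big)J\log K=\big(4+2s/a+O(\eta)\big)\log k
\]
bits. The total is as claimed.

\emph{Decoding.} Insert a bit into $y$ in all $2k$ ways, and each time use the
syndrome to correct at most $s$ substitutions. The resulting list contains $x$.
Any other member $x'$ is confusable with $x$ and has $d_H(x,x')\ge2s+2a$. We show
that $x'$ does not pass. Take a shift $\tilde x$ with $d_H(\tilde x,x')\le2s$.

If $\tilde x$ is heavy, then $\Psi<1$ gives $R'_j(\tilde x)=0$ for some $j$. By
\eqref{lip}, $Z_{c_j}(V_j(x'))$ is undefined.

Suppose that $\tilde x$ is light and that all the $Z_{c_j}(V_j(x'))$ are defined.
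Take $T$ from Claim \ref{c-window}. Let $b_j\le2am$ count the plain coordinates
of round $j$ touched by $T$ on which $V_j(x)$ and $V_j(x')$ differ. A pair
$(l,h)\in T\times[d]$ supplies its own such coordinate unless $l$ collides under
$H_h$ with another of the at most $2W$ positions where $x$ and $x'$ differ. Hence
$\sum_j(2am-b_j)\le4aWA\le\delta d$.

If $R_j(\tilde x)=0$, then by \eqref{lip} $Z_{c_j}$ has the same value at
$V_j(x)$ and $V_j(x')$, so $E_j(x,T)+E_j(x',T)\ge b_j$. If $R_j(\tilde x)=1$,
then $Y_j\ge1$. In both cases
$\lambda^{-E_j(x',T)}\le\lambda^{2am-b_j}Y_j(\tilde x,T)$. Multiplying over $j$
and using $\Psi<1$, we get
\[
\prod_j\lambda^{E_j(x',T)}>\lambda^{-\delta d}k^{1+\eta/2}
\ge k^{1+\eta/2-\delta}\ge k^{1+\eta/3}.
\]
Since $T\in\mathcal T(x')$, this violates \eqref{pass}. Every word passes the
test defined by its own sketch, so this also shows that $g$ is a sketch.

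With prefix sums, a seed is checked in time $k^2\log^{O(1)}k$. The search over
$O(k^{6+2\eta})$ seeds dominates the encoding and takes time $O(k^9)$. The
decoder spends time $k\log^{O(1)}k$ on each of $2k$ candidates. This proves Lemma
\ref{lem-sys}.

\subsection{An Auxiliary Lemma}

Lemmas \ref{lem-2s} and \ref{lem-three} both use the following weights and colors.

\begin{lem}\label{lem-crt}
Let $C$ be a constant and let $|\mathcal Q|\le\log^{O(1)}n$. In polynomial time
one can construct an integer $P$ with
$\log^{2/3}n\le\log P=O(\log^{2/3}n\,\log\log n)$, a map
$\Phi:\mathcal Q\to[0,P-1]^2$, and a coloring $\psi$ of $[0,n]$ by strings of
$O(\log^{2/3}n\,\log\log n)$ bits, with the following property. For every map
$\varphi$ from at most $C$ elements of $\mathcal Q$ to $[-C,C]^2$, there is a
prime $B>C$ such that:
\begin{itemize}
\item[(W1)] $\Phi\equiv\varphi\pmod B$ on those elements;
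\item[(W2)] if $v_0,\ldots,v_m$, $m\le C$, have the same color and are not all
equal, and $B^j$ is the largest power of $B$ dividing every $v_i-v_0$, then
$B^{j+1}\nmid\sum_{i=1}^mc_i(v_i-v_0)$ for all $c_1,\ldots,c_m\in[C]$.
\end{itemize}
\end{lem}
\begin{proof}
There are $\log^{O(1)}n$ maps $\varphi$, and a random map
$\mathcal Q\to[-C,C]^2$ extends each with probability at least $(2C+1)^{-2C}$. By
conditional expectations we find $O(\log\log n)$ maps $\Phi_\pi$ such that each
$\varphi$ is extended by one of them. Let $B_0=2^{\lceil\log^{2/3}n\rceil}$ and
choose distinct primes $B_\pi\in[B_0,2B_0]$. Put $P=\prod B_\pi$ and define
$\Phi\equiv\Phi_\pi\pmod{B_\pi}$ by the Chinese remainder theorem. This gives (W1).

Let $R=2^{\lceil\sqrt{\log B_0}\rceil}$. For each $B=B_\pi$ and each base-$B$
digit $y$ of $v$, write $y=\sum_hy_hR^h$ in base $R$. The color $\psi(v)$ records
$\lfloor C^2y/B\rfloor$, all $\lfloor C^2y_h/R\rfloor$, and $\sum_hy_h^2$. This
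takes $O(\sqrt{\log B_0})$ bits per base-$B$ digit, hence $O(\log^{2/3}n)$ bits
per prime.

Suppose (W2) fails, and let $y^{(i)}$ be the digit of $v_i$ at $B^j$. The sum
$\sum c_i(y^{(i)}-y^{(0)})$ is divisible by $B$ and has absolute value below $B$,
so it is zero. The same reasoning in base $R$, from the lowest digit upwards,
gives $\sum_ic_i(y^{(i)}_h-y^{(0)}_h)=0$ for every $h$. Thus the digit vector of
$y^{(0)}$ is a convex combination, with positive coefficients, of vectors of the
same Euclidean norm as itself. All $y^{(i)}$ are then equal, contrary to the
choice of $j$.
\end{proof}

When we use this lemma, $p$ denotes a prime in $[nP^{50},2nP^{50}]$.

\subsection{Proof of Lemma \ref{lem-2s}}

Let $K=\lceil\log k\rceil$, $b=\lceil4\log K\rceil$, $N=2^b$ and $M=N^7$. A
\emph{pattern} is a word of length $b$. Let $X$ consist of the words of length
$k$ in which every substring of any length $D\ge M$ contains every pattern
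$D/N$ times, up to an error of at most $6D/N^2$.

\emph{The injection.} A word of length $\Lambda=N^5$ is \emph{bad} for a pattern
if its number of occurrences differs from $\Lambda/N$ by more than $N^3$. By
McDiarmid's inequality, at most $2^{\Lambda-N/b^2}$ words are bad for a given
pattern. They can be ranked and unranked by dynamic programming over the
position, the last $b-1$ bits and the count.

Start with the message. While the current word has a bad substring, remove it and
append a record of exactly $\Lambda-K$ bits giving its position, the pattern and
its rank. The record fits because $N/b^2\ge2K+b+1$. Each step is reversible and
shortens the word by $K$. If no step occurs, output $0$ followed by the message.
Otherwise output $1$, the number of steps in $K$ bits, and the final word, padded
to length $k$ by a periodic de Bruijn sequence of order $b$.

The output has at most three parts, none containing a bad substring. A substring
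of length $D\ge M$ splits into windows of length $\Lambda$ that are not bad and
at most $3\Lambda$ other symbols. So its counts deviate from $D/N$ by at most
$(D/\Lambda)(N^3+b)+3\Lambda\le6D/N^2$. Hence the output lies in $X$.

\emph{Long shifts.} Let $V_u(x)$ be the sum of the starting positions of the
occurrences of the pattern $u$. For each \emph{scale}
$m\in[\lceil\log k/\log K\rceil]$ and signs $\sigma_u=\pm1$, put
\[
Z_m(x)=\sum_u\sigma_u\exp\big(2\pi\mathrm i\,V_u(x)/K^m\big).
\]
Take $\sigma$ from a four-wise independent family of size $N^{O(1)}$. Then
$\E|Z_m|^2=N$ and $\E|Z_m|^4\le3N^2$. By the Paley--Zygmund inequality,
$|Z_m(x)|\ge\sqrt N/2$ with probability at least $3/16$. A greedy choice
therefore gives a list of $O(\log\log k)$ sign vectors such that, at each scale,
one of them achieves this bound.

The first part of the sketch is this list and, for each scale, the index of a
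suitable vector in the list and the one of $4K$ equal arcs that contains
$\arg Z_m(x)$. A scale costs $\log K+O(\log\log\log k)$ bits, so the total is
$\log k+o(\log k)$.

Let $x,x'\in X$ be confusable and agree on this part. Take $i,i'$ as in Remark
\ref{rem-shift}, where by symmetry $i\le i'$. Suppose that $D=i'-i\ge M$. Only
$O(b)$ patterns have an occurrence in $x$ or $x'$ that is affected by an edit.
For every other pattern, $V_u(x)-V_u(x')$ is its number of occurrences in
$x_{[i+1,i']}$, which is $D/N+O(D/N^2)$. Choose the scale with
$\theta=D/(NK^m)\in(1/(2K),1/2]$. Then
\[
\big|Z_m(x)-e^{2\pi\mathrm i\theta}Z_m(x')\big|=O(b)+N\cdot O(1/N)=O(b).
\]
As $|Z_m(x)|\ge K^2/2$, the two arguments are at angular distance at least
$\pi/K-O(b/K^2)$. They cannot lie in one arc of length $\pi/(2K)$. Hence
$|I|\le M$.

\emph{Short shifts.} Apply Lemma \ref{lem-crt} with $n=k$,
$\mathcal Q=\mathbb Z_M$ and $C=2s+1$, keeping only the first coordinate of
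$\Phi$. The second part of the sketch consists of $f_M(x)$, the $2s-1$ residues
\[
\sum_lx_ll^j\bmod p\quad(j\in[2s-2]),\qquad
\sum_lx_l\,l\,\Phi(l\bmod M)\bmod p,
\]
and the fingerprint, for symmetric differences of size at most $4s$, of the
multiset of triples
$\big(l\bmod M,\psi(\lfloor l/M\rfloor),\psi(\lfloor l/M\rfloor+1)\big)$ with
$x_l=1$. The whole sketch has $2s\log k+o(\log k)$ bits.

Suppose that $x,x'$ also agree on this part and that $e=x-x'\ne0$. Let the
support of $e$ have $w$ points in $I$; it has at most $2s$ points outside $I$. By
Lemma \ref{lem-f}, $e$ sums to zero on each residue class modulo $M$. A class
meets $I$ at most once, so $w\le2s$ and the support has at most $4s$ points.
Consequently the two multisets are equal.

The positive and negative supports of $e$ are disjoint, have equal size, and have
the same first $2s-2$ power sums modulo $p$. By Newton's identities, each has at
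least $2s-1$ points. Hence $w\ge2s-2\ge2$.

Call a class \emph{simple} if it has exactly two support points, one of them in
$I$. Any other class meeting the support has at least two more support points
outside $I$ than inside. Since $2s-w\le2$, there is at most one such class, and
therefore there is at least one simple class. Let $\rho^*$ be the residue of the
exceptional class, or of any class missing the support if there is none. The two
checks that are linear in $l$ hold over the integers, because $p$ is large. So
\begin{equation}\label{elim}
\sum_le_l\,l\,\big(\Phi(l\bmod M)-\Phi(\rho^*)\big)=0,
\end{equation}
and only simple classes contribute.

Put $\rho_0=\max I\bmod M$ and $v(l)=\lceil(l-\rho_0)/M\rceil$. Then $v$ has a
constant value $v_0$ on $I$, and $\psi(v(l))$ is determined by the triple of $l$.
Let $l_\rho$ be the support point outside $I$ of a simple class $\rho$. We have
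$v(l_\rho)\ne v_0$, and equality of the multisets gives
$\psi(v(l_\rho))=\psi(v_0)$. Equation \eqref{elim} becomes
\[
\sum_{\rho\text{ simple}}e_{l_\rho}\big(\Phi(\rho)-\Phi(\rho^*)\big)
\big(v(l_\rho)-v_0\big)=0 .
\]
Take $\varphi(\rho)=e_{l_\rho}$ and $\varphi(\rho^*)=0$. By (W1), the coefficient
of each difference $v(l_\rho)-v_0$ is $1$ modulo $B$. This contradicts (W2) and
proves Lemma \ref{lem-2s}.

\subsection{Proof of Lemma \ref{lem-parse}}

We attach to each $x\in X$ a noisy copy $z$, shared by all nearby members of $X$,
and use $z$ to decide where to cut. Let $h=\lceil4\log n\rceil$, $\ell=h^3$,
$L=h^4$ and $\epsilon=h^{-5}$.

\emph{Noisy copies.} Let $\omega(u)=c\,4^{-|u|}(|u|+1)^{-2}$, where the constant
$c$, which lies between $1/2$ and $1$, makes $\omega$ a distribution on all
finite binary words. Independently, with probability $\epsilon$, declare each
symbol of a word $w$ \emph{noisy} and replace it by a sample from $\omega$. Let
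$\mu_w$ be the law of the result. Writing $*$ for concatenation of independent
samples, we have $\omega*\omega\le14\omega$ pointwise, because
$\sum_{i=0}^j(i+1)^{-2}(j-i+1)^{-2}\le14(j+1)^{-2}$. For single bits
$\beta,\beta'$ it follows that
\[
\epsilon\omega\le\mu_\beta\le32\omega,\qquad
(\epsilon/2)\mu_\beta\le\mu_\beta*\mu_{\beta'}\le(14\cdot32^2/\epsilon)\mu_\beta,
\]
and likewise for $\mu_{\beta'}*\mu_\beta$. So one edit changes every $\mu_w(z)$
by a factor of at most $O(1/\epsilon)$ in either direction. Let
$\Gamma=O(\epsilon^{-6})$ bound this factor for six edits.

The \emph{origin} of an output symbol is the input position that produced it. For
uniform $x\in\{0,1\}^n$ and its noisy copy $z$, the following hold with
probability $1-o(1)$.
\begin{itemize}
\item[(G1)] Every replacement has length at most $h$, and any $3L$ consecutive
input positions include fewer than $h$ noisy ones.
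\item[(G2)] If a length-$h$ substring of $z$ whose first symbol has origin $i$
occurs in $x$ at position $i'$, then $|i-i'|<2h$.
\end{itemize}
Indeed, (G1) fails with probability at most $n2^{-h}+n(3/h)^h$. Fix noise
satisfying (G1). The substring in (G2) then depends only on $x_{[i,i+2h-1]}$. So
each of at most $hn^2$ forbidden matches has probability $2^{-h}\le n^{-4}$. Call
$(x,z)$ \emph{regular} if some noise satisfying (G1) and (G2) turns $x$ into $z$.

\emph{The set $X$.} Give each finite word $z$ an independent exponential variable
$E_z$ of rate one. Say that $z$ \emph{captures} $x$ if
$\Gamma E_z/\mu_x(z)<E_{z'}/\mu_x(z')$ for all $z'\ne z$. The infimum of the
right side is exponential with rate $1-\mu_x(z)$, so this event has probability
\[
\frac{\mu_x(z)}{\mu_x(z)+\Gamma(1-\mu_x(z))}\ge\frac{\mu_x(z)}\Gamma .
\]
At most one word captures $x$. Let $X$ consist of those $x$ captured by some $z$
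with $(x,z)$ regular. Then $\E|X|\ge(1-o(1))2^n/\Gamma$, and we fix an outcome at
least this large. If $x,x'\in X$ were within six edits and captured by
$z\ne z'$, multiplying the two defining inequalities would give
\[
\Gamma^2<\frac{\mu_x(z)\,\mu_{x'}(z')}{\mu_{x'}(z)\,\mu_x(z')}\le\Gamma^2 .
\]
Hence the same $z$ captures both.

\emph{The parsing.} Let $z$ capture $x\in X$, and fix noise witnessing
regularity. For $1\le b<\lfloor|z|/L\rfloor$, \emph{marker $b$} is
$z_{[bL+1,bL+\ell]}$, and $o_b$ is the origin of its first symbol. By (G1), the
noise changes the length of any input interval of length at most $3L$ by at most
$h^2$. So $o_1$ and all the gaps $o_{b+1}-o_b$ are $L+O(h^2)$. The distance from
the last $o_b$ to $n$ is between $L-O(h^2)$ and $2L+O(h^2)$.

Let $w$ be within six edits of $x$. A \emph{$b$-match} is an interval of $8h$
positions of $w$ whose content occurs in marker $b$. Cut $w$ just before its
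leftmost $b$-match, for each $b$. This rule depends only on $w$ and $z$.

A $b$-match exists. Indeed, fewer than $h$ noisy positions and six edits leave at
most $h+6$ intact pieces of the marker, of total length at least $\ell-h^2-6$,
and one piece has length at least $8h$. Conversely, every $b$-match contains $h$
consecutive symbols copied intact from $x$. By (G1) and (G2), the whole match
lies within distance $2\ell$ of $o_b$. This proves (P1).

An edit farther than $3\ell$ from $o_b$ neither creates nor destroys a $b$-match,
so cut $b$ stays in front of the same symbol. Each edit is within $3\ell$ of at
most one $o_b$, which proves (P2). A substitution changes two blocks only if it
moves the cut between them, which proves (P3). Parse each member of $X$ using the
word that captures it. Since $x$ and $x'$ use the same $z$, Lemma \ref{lem-parse}
follows.

\subsection{Proof of Lemma \ref{lem-three}}

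The \emph{type} of block number $b$, with content $u_b$, is
$\tau_b=(b\bmod13,|u_b|,\wt(u_b),f(u_b))$. The set $\mathcal Q$ of types has size
$\log^{O(1)}n$. By Lemmas \ref{lem-split} and \ref{lem-f}, confusable words with
the same sequence of types are equal. We extend functions on $\mathcal Q$, such
as the length $\len$ and the weight $\wt$, linearly to $\mathbb Z^{\mathcal Q}$.

Apply Lemma \ref{lem-crt} with a large absolute constant $C$. Choose
$\nu:\mathcal Q\to\mathbb F_p$ such that
\begin{equation}\label{generic}
\nu(\xi)\text{ is not congruent to any integer in }[-nP^3,nP^3]
\end{equation}
for every nonzero $\xi\in\mathbb Z^{\mathcal Q}$ with at most $12$ nonzero
entries, each of absolute value at most $P^3$. A random $\nu$ fails with
probability at most $(3P^3|\mathcal Q|)^{12}\cdot3nP^3/p<1$.

The sketch consists of
\[
\sum_bb\,\Phi(\tau_b)\in\mathbb F_p^2,\qquad
\sum_b\big(\wt(\tau_b)b^2+\nu(\tau_b)b\big)\in\mathbb F_p,
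\]
and the fingerprint, for symmetric differences of size at most $24$, of the
multiset of triples
$\big(\tau_b,\psi(\lfloor b/13\rfloor),\psi(\lfloor b/13\rfloor+1)\big)$. Its
length is as claimed.

Let $x,x'\in X$ be confusable and have the same sketch. Join them by a deletion
(step $1$), an insertion (step $2$) and at most four substitutions, parsed as in
Lemma \ref{lem-parse}. At most $12$ blocks ever change, so the two multisets are
equal, and some residue $\rho_0\in[0,12]$ belongs to no changed block. Write
$b=13v+\rho$ with $\rho_0-13<\rho\le\rho_0$. Then $\rho$ is a function of the
type, and $\psi(v)$ is determined by the triple. The blocks changed by step $i$
have a common value $v=v_i$, the \emph{location} of the step.

Let $\delta_i\in\mathbb Z^{\mathcal Q}$ be the change that step $i$ makes to the
number of blocks of each type. It has at most four nonzero entries, each $\pm1$.
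We have $\len(\delta_1)=-1$, $\len(\delta_2)=1$ and
$|\wt(\delta_1+\delta_2)|\le1$. A substitution has $\len(\delta_i)=0$ and
$\wt(\delta_i)=\pm1$. Equality of the multisets gives
\begin{equation}\label{e0}
\sum_{i:\ \psi(v_i)=\gamma}\delta_i=0\qquad\text{for every color }\gamma .
\end{equation}
In particular $\sum_i\delta_i=0$, so the terms independent of $v$ cancel in the
other checks. With $\kappa(\tau)=2\rho(\tau)\wt(\tau)$, these checks give
\begin{gather}
\sum_iv_i\,\Phi(\delta_i)=0,\label{e1}\\
\sum_i\Big(13\wt(\delta_i)v_i^2+\big(\kappa(\delta_i)+\nu(\delta_i)\big)v_i\Big)
\equiv0\pmod p.\label{e2}
\end{gather}
Equation \eqref{e1} holds in $\mathbb Z^2$ because its left side is $O(nP)$. A
location and a residue determine a block, so $x=x'$ will follow once we prove
\begin{equation}\label{goal}
\sum_{i:\ v_i=v}\delta_i=0\qquad\text{for every }v .
\end{equation}

The \emph{sign} of a substitution is $\wt(\delta_i)$, and its \emph{shape} is
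$\wt(\delta_i)\delta_i$, a vector of weight $1$.

\begin{clm}\label{c-shape}
Any two or three distinct shapes are linearly independent.
\end{clm}
\begin{proof}
All shapes have weight $1$. So two distinct shapes are independent, and three
dependent ones lie on a line. As the entries are $0,\pm1$, these three must be
$\alpha-\zeta,\alpha,\alpha+\zeta$, where $\zeta\ne0$ and the supports of
$\alpha$ and $\zeta$ are disjoint. A shape involves at most two residues modulo
$13$ and has exactly two nonzero entries at each. Therefore $\alpha$ involves one
residue and $\zeta$ another. The substitution of shape $\alpha+\zeta$ changes two
blocks, and one of them keeps its length because $\len(\alpha)=0$. This
contradicts (P3).
\end{proof}

Also $\delta_1$ lies outside the span of the shapes, since $\len(\delta_1)\ne0$.
Below we choose integer functionals $\varphi=(\varphi_1,\varphi_2)$ on the at
most $24$ types involved. Apart from zero rows, there are finitely many possible
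matrices $(\delta_i)$. Hence one absolute constant $C$ bounds all the entries,
values and determinants that we need. We distinguish three cases.

\emph{Case 1: there are no shapes, or at least three.} The space
$\mathcal R$ of rational vectors $r$ with $\sum r_i\delta_i=0$ contains the
all-ones vector $\mathbf1$. It has dimension at most $2$, by Claim
\ref{c-shape}. Every rational vector orthogonal to $\mathcal R$ is the vector of
values of some functional on the $\delta_i$. We partition the steps into one or
two groups $I_c$, each with a \emph{leader} $i_c$, such that:
\begin{itemize}
\item the locations in $I_c$ have one color, and $\sum_{i\in I_c}\delta_i=0$;
\item some functional $\varphi_c$ is positive on $\delta_i$ for
$i\in I_c\setminus\{i_c\}$ and zero on $\delta_i$ for $i\notin I_c$.
\end{itemize}
Suppose first that $\mathcal R$ is spanned by the indicators of the parts of a
partition, and take these parts as the groups. By \eqref{e0}, the indicator of
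each color class lies in $\mathcal R$, so each group has one color. Choose any
leaders, and give $\varphi_c$ the value $1-|I_c|$ at $i_c$ and $1$ on the rest of
$I_c$. Otherwise $\mathcal R$ is spanned by $\mathbf1$ and a vector $r$ with at
least three distinct values. Then \eqref{e0} allows only one color, and we use
one group. Take a leader at which $r$ is strictly between its minimum and
maximum. That value is a convex combination, with positive rational coefficients,
of all the other entries of $r$, which gives $\varphi_1$.

Clear denominators and take the prime $B$ of Lemma \ref{lem-crt}. Equation
\eqref{e1} reads $\sum_c\sum_{i\in I_c}(v_i-v_{i_c})\Phi(\delta_i)=0$. Suppose
that these differences are not all zero. Let $B^j$ be the largest power of $B$
dividing all of them, and let $I_c$ contain one that $B^{j+1}$ does not divide.
By (W1), coordinate $c$ of the equation gives
$\sum_{i\in I_c}\varphi_c(\delta_i)(v_i-v_{i_c})\equiv0\pmod{B^{j+1}}$, contrary
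to (W2). So the location is constant on each group, and \eqref{goal} holds.

\emph{Case 2: there is one shape $\alpha$, or there are two shapes $\alpha,\beta$
and all steps of shape $\beta$ have the same sign.} Let $I$ consist of steps $1$
and $2$ and the steps of shape $\beta$. By \eqref{e0} and the values of $\len$,
steps $1$ and $2$ have the same color. Any other color class consists of
substitutions and sums to zero, so it contains no step of shape $\beta$. Thus $I$
has one color.

By linear independence, we can choose $\varphi$ with $\varphi_1(\alpha)>0$,
$\varphi_2(\alpha)=0$, and $\varphi_2(\delta_i)>0$ for $i\in I\setminus\{2\}$.
Taking the determinant of \eqref{e1} with $\Phi(\alpha)$ removes the steps of
shape $\alpha$ and leaves
\[
\sum_{i\in I\setminus\{2\}}\det\big(\Phi(\alpha),\Phi(\delta_i)\big)(v_i-v_2)=0 .
\]
Modulo $B$, the coefficients are $\varphi_1(\alpha)\varphi_2(\delta_i)\in[C]$. By
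(W2), all steps of $I$ have the same location.

The sum $\sum_{i\in I}\delta_i=-\sum_{i\notin I}\delta_i$ is an integer multiple
of $\alpha$. So the left side of \eqref{goal} is $n_v\alpha$, where
$n_v=\sum_{v_i=v}\wt(\delta_i)$. We have $\sum n_v=0$, and $\sum|n_v|\le5$
because $v_1=v_2$. Since $\Phi(\alpha)\ne0$, \eqref{e1} gives $\sum n_vv=0$, and
then \eqref{e2} gives $\sum n_vv^2\equiv0\pmod p$. The positive and negative
parts of $(n_v)$ are thus multisets of equal size at most two, with the same sum
and sum of squares modulo $p$. They coincide, so every $n_v$ is zero.

\emph{Case 3: there are two shapes $\alpha,\beta$, each occurring once with each
sign.} Now $\delta_2=-\delta_1$. The steps form three pairs with vectors
$\pm\xi_j$, where $(\xi_1,\xi_2,\xi_3)=(\delta_1,\alpha,\beta)$ are linearly
independent. Let $v_j^+$ and $v_j^-$ be the locations of pair $j$. Equation
\eqref{e1} says $\sum_j(v_j^+-v_j^-)\Phi(\xi_j)=0$.

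Choosing $\varphi$ with $\det(\varphi(\alpha),\varphi(\beta))\in[C]$ shows, by
(W1), that $\Phi(\alpha)$ and $\Phi(\beta)$ are independent. The integer
relations among the $\Phi(\xi_j)$ are therefore the multiples of one nonzero
vector $(c_1,c_2,c_3)$, and $|c_j|\le8P^2$ by Cramer's rule. Hence
$v_j^+-v_j^-=tc_j$ for an integer $t$ with $|t|\le n$. Substituting in
\eqref{e2} gives
\[
t\Bigg[\sum_jc_j\Big(13\wt(\xi_j)(v_j^++v_j^-)+\kappa(\xi_j)\Big)
+\nu\Big(\sum_jc_j\xi_j\Big)\Bigg]\equiv0\pmod p .
\]
The first sum has absolute value $O(nP^2)\le nP^3$. The vector $\sum c_j\xi_j$ is
nonzero and has at most $12$ nonzero entries, each of absolute value at most
$P^3$. By \eqref{generic}, the bracket is nonzero modulo $p$. So $t=0$, each pair
has one location, and \eqref{goal} holds.

Since there are at most four substitutions, the three cases are exhaustive. This
proves Lemma \ref{lem-three}.

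\section{Conclusions and Discussions}

Systematic polynomial-time codes can correct one deletion and $s$ substitutions
with $(s+O(\sqrt s))\log n$ redundant bits, and the coefficient $2s$ is
attainable in polynomial time for every $s\ge2$. For $s=2$, the optimal
coefficient is $3$. All three results are asymptotic, and the lengths at which
they take effect are very large.

If the encoder need not be systematic, the seed recycling of \cite{BWHV} lowers
the constant $9$ in Theorem \ref{thm-sys} to $3$. By Claim \ref{c-seed}, the rank
of the seed among the good ones can carry $2\log q-1$ further message bits, which
the decoder reads in time $O(n^9)$ after recovering $x$.

\subsection{Open Problems}
The main question left open is whether the coefficient $s+1$ in \eqref{lower} is
attainable for every $s\ge3$. For $s=3$, our results place the optimum between
$4$ and $6$. It is also open whether Theorem \ref{thm-opt} has an efficient or a
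systematic version. The obstacle in our proof is Lemma \ref{lem-parse}, which
selects among exponentially many noisy copies and retains only a fraction of all
words.

\begin{thebibliography}{99}
\bibitem{Lev} V. I. Levenshtein, ``Binary codes capable of correcting deletions,
insertions, and reversals,'' \emph{Soviet Physics Doklady}, vol. 10, 1966.
\bibitem{MS} F. J. MacWilliams and N. J. A. Sloane, \emph{The Theory of
Error-Correcting Codes}. North-Holland, 1977.
\bibitem{SWWY} I. Smagloy, L. Welter, A. Wachter-Zeh, and E. Yaakobi,
``Single-deletion single-substitution correcting codes,'' \emph{IEEE Trans. Inf.
Theory}, vol. 69, no. 12, pp. 7659--7671, 2023.
\bibitem{SPCH} W. Song, N. Polyanskii, K. Cai, and X. He, ``Systematic
single-deletion multiple-substitution correcting codes,'' arXiv:2006.11516, 2020.
\bibitem{SGB} J. Sima, R. Gabrys, and J. Bruck, ``Syndrome compression for
optimal redundancy codes,'' in \emph{Proc. ISIT}, 2020.
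\bibitem{SPCH2} W. Song, N. Polyanskii, K. Cai, and X. He, ``Systematic codes
correcting multiple-deletion and multiple-substitution errors,'' \emph{IEEE
Trans. Inf. Theory}, vol. 68, 2022.
\bibitem{GSY} R. Gabrys, S. Singhvi, and E. Yaakobi, ``Making every edit count:
Efficient binary edit correction at the Gilbert--Varshamov bound,''
arXiv:2611.04023, 2026.
\bibitem{BWHV} Q. D. Bui, S. Wang, M. Hagiwara, and V. K. Vu, ``Seed recycling:
Explicit codes for mixed synchronization errors matching the leading term of the
Gilbert--Varshamov bound,'' arXiv:2610.15631, 2026.
\bibitem{EG1} E. En Gad, ``Polynomially larger deletion codes by linear hashing
of substring counts,'' arXiv:2609.19493, 2026.
\bibitem{EG2} E. En Gad, ``Explicit codes correcting $t$ edits with redundancy
coefficient $2t-1$,'' arXiv:2612.29627, 2026.
\bibitem{SB} J. Sima and J. Bruck, ``On optimal $k$-deletion correcting codes,''
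\emph{IEEE Trans. Inf. Theory}, vol. 67, 2021.
\bibitem{KT} J. Kleinberg and \'E. Tardos, ``Approximation algorithms for
classification problems with pairwise relationships: Metric labeling and Markov
random fields,'' \emph{J. ACM}, vol. 49, 2002.
\bibitem{MPX} G. L. Miller, R. Peng, and S. C. Xu, ``Parallel graph
decompositions using random shifts,'' in \emph{Proc. SPAA}, 2013.
\bibitem{SRB} J. Sima, N. Raviv, and J. Bruck, ``Two deletion correcting codes
from indicator vectors,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, 2020.
\bibitem{EGYM} O. Elishco, R. Gabrys, E. Yaakobi, and M. M\'edard, ``Repeat-free
codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, 2021.
\bibitem{Beh} F. A. Behrend, ``On sets of integers which contain no three terms
in arithmetical progression,'' \emph{Proc. Nat. Acad. Sci. USA}, vol. 32, 1946.
\bibitem{Ruz} I. Z. Ruzsa, ``Solving a linear equation in a set of integers I,''
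\emph{Acta Arith.}, vol. 65, 1993.
\bibitem{SG} C. Shangguan and G. Ge, ``Separating hash families: A Johnson-type
bound and new constructions,'' arXiv:1601.04807, 2016.
\bibitem{WZG} X. Wei, X. Zhang, and G. Ge, ``Separating hash families with large
universe,'' arXiv:2310.19440, 2023.
\bibitem{Yek} S. Yekhanin, ``Nonlinear fixed-distance codes via real lifts of
moment configurations,'' arXiv:2610.19960, 2026.
\bibitem{AGHP} N. Alon, O. Goldreich, J. H\aa stad, and R. Peralta, ``Simple
constructions of almost $k$-wise independent random variables,'' \emph{Random
Structures \& Algorithms}, vol. 3, 1992.
\end{thebibliography}

\end{document}
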